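\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adv}{\operatorname{adv}}

\begin{document}
\title{Sparse multipliers and the complexity of recursive contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recursive methods for dynamic contracts carry one state variable for each forward-looking constraint, and their error bounds deteriorate as the discount factor $\beta$ approaches one. We show that lotteries overcome both problems. Every problem with $I$ infinite-horizon constraints, convex or not, has a time-invariant lottery contract that is optimal and feasible up to $\eps$ and remembers only a vector of integer multipliers. These sum to $O(\eps^{-2}\log M)$, where $M$ counts the distinguishable one-period payoff vectors, whatever the values of $I$ and $\beta$. We compute a contract of the same accuracy in time quasi-polynomial in the size of the problem and polynomial in $1/(1-\beta)$. The resulting memory bound of $O(\eps^{-2}\log M\log I)$ bits is sharp. For fixed $\eps$, so is the quasi-polynomial exponent, under the Gap Exponential Time Hypothesis.
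\end{abstract}

\section{Introduction}

A planner who must keep several agents in a relationship has to remember what each of them is owed. Recursive methods record this in a vector of promised utilities \citep{spear} or of Lagrange multipliers \citep{mm}. \citet{skz} show that the multiplier approach remains valid without convexity once the planner can use lotteries. Its inf-sup and sup-inf functional equations give the values of an ex-ante and an ex-post lottery problem. To recover policies they add promises to the state, and they leave open how the approach can be used in large models.

There are two obstacles. With $I$ constraints the state has dimension $I$, so a grid has exponentially many points. Moreover, an approximation error is made in every period, and these errors add up over an effective horizon of $1/(1-\beta)$ periods. Accuracy $\eps$ in lifetime utility then calls for a grid with about $(\eps(1-\beta))^{-I}$ points. Solving a linear program on a truncated event tree avoids the exponent $I$, but the tree is exponential in the horizon.

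This paper removes both exponents and determines how much complexity remains. Let $M\ge2$ be the number of one-period payoff vectors that can be told apart at resolution $\eps/10$. It is at most the number of state-action pairs. We obtain three results, each for ex-ante as well as ex-post lotteries.

First, a short list of names is a sufficient state (Theorem~\ref{thm:main}). There is a time-invariant contract that loses at most $\eps$ and violates no constraint by more than $\eps$ after any history. Its only memory is a vector of nonnegative integer multipliers with sum $O(\eps^{-2}\log M)$. Almost all agents therefore have multiplier zero when $I$ is large, and no promises are carried. The number of memory states is $(I+2)^{O(\eps^{-2}\log M)}$, independently of $\beta$. If payoffs are Lipschitz functions of a fixed number of bounded aggregate variables, this is polynomial in the number of agents for fixed $\eps$.

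Second, contracts of this accuracy can be computed (Theorem~\ref{thm:algo}). For a finite problem described by $L$ bits, the time is $(1-\beta)^{-O(1)}L^{O(\eps^{-2}\log L)}$. No convexity or Slater condition is used.

Third, these bounds are of the right order. Some problems require $\Omega(\eps^{-2}\log M\log I)$ bits of memory (Theorem~\ref{thm:memory}). For a small fixed $\eps$, time $L^{o(\log L)}$ is impossible under the Gap Exponential Time Hypothesis (Theorem~\ref{thm:time}).

The main idea is to measure the quality of an approximation in a way that does not decay over time. For each sparse multiplier we store one continuation plan. It maximizes weighted welfare plus an entropy bonus on the discounted distribution of payoffs. Taking expectations can only raise the entropy. Imposing a constraint requires a new multiplier, which must be rounded to integers, but the entropy makes the cost of rounding proportional to the \emph{increment} in the multiplier. Relaxing the constraint slightly pays exactly this kind of cost. One period of backward induction then loses nothing.

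The results are worst-case statements, and we have not tried to make the constants small. Some tolerance in the constraints is unavoidable in general, and Corollary~\ref{cor:exact} gives conditions under which it can be dropped.

Section~\ref{sec:ex} presents two examples and Section~\ref{sec:model} the model. Section~\ref{sec:sparse} develops the main tool, which Section~\ref{sec:rec} applies to obtain the recursive contract. Section~\ref{sec:pol} gives the algorithm and Section~\ref{sec:lower} the lower bounds. All proofs are in Appendix~\ref{app}.

\subsubsection*{Related Literature}

The dual approach to recursive optimization is developed by \citet{mm}, \citet{psm} and \citet{skz}. \citet{ck} and \citet{mw} explain why multipliers alone do not determine an exactly optimal policy and how the state can be enlarged. Our contract needs no enlargement because it is approximate and because its next multiplier is drawn by lottery.

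We use the notion of self-generation of \citet{aps}. Storing one point for each search direction, and combining inner with outer approximations, go back to \citet{jyc}. \citet{ks} approximate equilibria of repeated games by finite automata, whose size depends on the discount factor.

\citet{zcc} give efficient algorithms for participation constraints with one agent. The closest result for many agents is that of \citet{gm}, who use the same kind of approximation criterion as we do. They cover the broader incentive constraints of correlated equilibrium, in time polynomial in $(\eps(1-\beta))^{-(I+1)}$. Their faster algorithm for turn-based games treats the discount factor as a constant. We know of no earlier guarantee for our problem that is subexponential in both $I$ and $1/(1-\beta)$.

Sparsification by sampling is Maurey's method \citep{pisier}. It underlies the quasi-polynomial algorithm of \citet{lmm} for static games; see also \citet{mirrokni}. Applied to promises period by period, it would put $(1-\beta)^{-2}$ in the exponent. Smoothing by entropy follows \citet{nesterov}, and the entropy of discounted visit frequencies is used for exploration by \citet{hazan}. What is new here is the combination in Theorem~\ref{thm:key}, which stops errors from accumulating. Our hardness proof uses blocks of square-root size, as in the birthday repetition of \citet{aim}.

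\section{Two examples}\label{sec:ex}

The first example shows why the discount factor is an obstacle and how lotteries help. The second shows what a contract may have to remember.

\subsection{A lottery in place of a clock}

There is one agent and no uncertainty, and $\beta\ge1/2$. In state $0$ the planner receives $1$, while the agent receives $0$ and has an outside option worth $1/2$ per period. The planner can switch permanently to state $1$, where the payoffs are reversed.

Waiting one period turns a promise $\phi$ into $\phi/\beta$. On a grid much coarser than $1-\beta$, this is rounded back to $\phi$. The rounded plan can then wait forever, and the agent receives nothing.

A deterministic contract that is feasible and optimal up to $\eps<1/2$ must switch at a finite date $t$ with $\beta^{t+1}\le 1/2+\eps$. Counting up to this date takes on the order of $1/(1-\beta)$ memory states. In contrast, switching with probability $(1-\beta)/\beta$ in each period gives both parties $1/2$. This ex-ante lottery is optimal and needs no memory. Bounds that are uniform in $\beta$ thus depend on randomization.

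\subsection{A list of claimants}

At each of $k$ dates one of many agents threatens to leave. Afterwards a shock is realized and the planner takes $r$ binary decisions. Each decision concerns $k/r$ of the claimants, whose preferences over it depend on the shock and look like independent coin tosses.

If every decision is taken by majority vote among the claimants concerned, each gets his way with probability $1/2$ plus a term of order $\sqrt{r/k}$. The planner can therefore promise an advantage of order $\eps$ to about $k=r/\eps^2$ claimants. Majority voting maximizes welfare under a multiplier that puts one unit on each claimant, so it suffices to remember their names. Section~\ref{sec:lower} shows that essentially nothing less will do, and Section~\ref{sec:rec} shows that a list of this kind suffices in every problem.

\section{A general formulation}\label{sec:model}

The state $x$ lies in a countable set $\mathcal X$. In state $x$ the planner chooses $a$ from a finite nonempty set $\mathcal A(x)$, and the next state is drawn from a distribution $P(\cdot|x,a)$ with finite support. The one-period payoffs are $g(x,a)\in[0,1]^{I+1}$. Coordinate $0$ belongs to the planner and coordinates $1,\dots,I$ to the agents. Agent $i$ has outside option $\bar g^i(x,a)\in\R$. The discount factor is $\beta\in(0,1)$. After rescaling payoffs, this includes the model of \citet[Section 3]{skz}, with $x$ standing for the physical state together with the current shock.

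We write $|\cdot|$ for the $\ell^1$ norm and $\one$ for a vector of ones. Logarithms are natural.

\subsection{Ex-ante and ex-post lotteries}

A \emph{contract} specifies a lottery over $\mathcal A(x_t)$ after every history $h^t=(x_0,a_0,\dots,x_t)$. Let
\[
w_t=(1-\beta)\sum_{j\ge0}\beta^jg(x_{t+j},a_{t+j}).
\]
The payoff vector of the contract is $\E w_0$.

\begin{definition}
A contract is \emph{$\eps$-feasible ex ante} if, almost surely,
\begin{equation}\label{eq:feas}
\E\big[w_t^i-\bar g^i(x_t,a_t)\,\big|\,h^t\big]\ge-\eps\qquad\text{for all }t\ge0,\ i=1,\dots,I.
\end{equation}
It is \emph{$\eps$-feasible ex post} if \eqref{eq:feas} holds conditional on $(h^t,a_t)$. It is \emph{feasible} if this is true with $\eps=0$, and it has \emph{slack} $\delta$ if it is true with $\eps=-\delta$.
\end{definition}

Under an $\eps$-feasible contract no agent can gain more than $\eps$ in lifetime utility by leaving. We fix either of the two notions. Let $K(x)$ be the set of payoff vectors of feasible contracts starting at $x$, let $\mathcal X^*=\{x:K(x)\neq\emptyset\}$, and let $V(x)=\sup_{v\in K(x)}v^0$.

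\subsection{Finite-state contracts}

A \emph{finite-state contract} consists of a finite memory set $\mathcal M$, an initial lottery on $\mathcal M$, and lotteries $p(\cdot|m,x)$ on $\mathcal A(x)\times\mathcal M$. In each period the action and the next memory state are drawn from $p(\cdot|m_t,x_t)$. The conditional distributions of $a_t$ given $h^t$ then define a contract. By iterated expectations, it suffices to check \eqref{eq:feas} conditional on $(m_t,x_t)$, or on $(m_t,x_t,a_t)$ in the ex-post case.

Fix $\eps\in(0,1)$ and set $\eta=\eps/10$. Let $g_1,\dots,g_M$ be a maximal collection of one-period payoff vectors that are pairwise more than $\eta$ apart in the sup norm. Then $M$ is at most the number of state-action pairs, and $M\le(1+1/\eta)^{I+1}$. Define
\begin{equation}\label{eq:n}
n=\big\lceil 2\eta^{-2}(1+\log M)\big\rceil,\qquad
\Gamma=\{\gamma\in\mathbb Z_+^{I+1}:|\gamma|\le2n\},
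\end{equation}
and let $\Gamma_n=\{\gamma\in\Gamma:|\gamma|=n\}$. The set $\Gamma$ of \emph{sparse multipliers} will be our memory set. For an absolute constant $C$,
\begin{equation}\label{eq:size}
|\Gamma|=\binom{2n+I+1}{I+1}\le\min\big\{(I+2)^{2n},\ (C/\eps)^{3(I+1)}\big\}.
\end{equation}

In the \emph{rounded problem}, each $g(x,a)$ is replaced by some $g_{j(x,a)}$ within distance $\eta$, and all outside options are lowered by $\eta$. The two problems are related as follows.
\begin{itemize}
\item[(R)] The payoff vector of any contract differs by at most $\eta$ between the two problems. A feasible contract is feasible in the rounded problem. A contract that is $e$-feasible in the rounded problem is $(e+2\eta)$-feasible in the original one.
\end{itemize}

\section{Sparse multipliers}\label{sec:sparse}

Let $\Delta$ be the set of distributions on $\{1,\dots,M\}$. For $\mu\in\Delta$, write $G\mu=\sum_j\mu_jg_j$ and $H(\mu)=-\sum_j\mu_j\log\mu_j\in[0,\log M]$. One should think of $\mu_j$ as the discounted frequency with which a plan pays $g_j$, so that $G\mu$ is its payoff vector. For weights $\theta\in\R^{I+1}$ and a nonempty compact convex set $\mathcal C\subseteq\Delta$, define
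\[
U_\theta(\mu)=\theta\cdot G\mu+H(\mu)/\eta,\qquad R_{\mathcal C}(\theta)=\max_{\mu\in\mathcal C}U_\theta(\mu).
\]

\subsection{Mathematical facts}

The first lemma bounds the effect of rounding an increment $\lambda$ of the multiplier. The bound is proportional to $|\lambda|$ and does not depend on the dimension.

\begin{lemma}\label{lem:round}
Let $\theta\in\R^{I+1}$ and $\lambda\in\R_+^{I+1}$, and let $m\ge|\lambda|$ be a positive integer. Let $\tilde\lambda$ be the sum of $m$ independent vectors, each equal to the $i$th unit vector with probability $\lambda^i/m$ and to zero with the remaining probability. Then
\[
\E R_{\mathcal C}(\theta+\tilde\lambda)\le R_{\mathcal C}(\theta+\lambda)+\eta|\lambda|/2.
\]
\end{lemma}

The second says that a set which does well against every sparse multiplier does well for all agents at once.

\begin{lemma}\label{lem:dom}
Let $v\in\R^{I+1}$. If $R_{\mathcal C}(\gamma)\ge\gamma\cdot v-1/\eta$ for all $\gamma\in\Gamma_n$, then $G\mu\ge v-\eta\one$ for some $\mu\in\mathcal C$.
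\end{lemma}

\subsection{Imposing a constraint without loss}

Applying Lemma~\ref{lem:dom} in every period would lose $\eta$ each time. We use a finer notion of approximation instead. Let
\[
c(\theta)=2\eta\max\{|\theta|-n,\,0\}.
\]

\begin{definition}
The set $\mathcal C$ \emph{covers} $v\in\R^{I+1}$ with \emph{defect} $\rho\in[0,1/\eta]$ if
\[
R_{\mathcal C}(\gamma)\ge\gamma\cdot v-c(\gamma)-\rho\qquad\text{for all }\gamma\in\Gamma.
\]
\end{definition}

\begin{theorem}\label{thm:key}
If $\mathcal C$ covers $v$ with defect $\rho$, then $\{\mu\in\mathcal C:G\mu\ge v-3\eta\one\}$ is nonempty and covers $v$ with the same defect.
\end{theorem}

To see why, attach a multiplier $\lambda\ge0$ to the constraint $G\mu\ge v-3\eta\one$. The tolerance contributes $3\eta|\lambda|$ to the Lagrangian. If $|\gamma+\lambda|\le2n$, we round $\lambda$ at a cost of $\eta|\lambda|/2$, and the allowance $c$ grows by at most $2\eta|\lambda|$. If $|\gamma+\lambda|>2n$, the allowance is already large enough to absorb the error in Lemma~\ref{lem:dom}. This second case is what lets a bounded set $\Gamma$ stand in for multipliers that may grow without bound.

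\section{Recursive formulation}\label{sec:rec}

\subsection{One period of backward induction}

This subsection refers to the rounded problem. A \emph{table} $\mu$ on a set $Y\subseteq\mathcal X$ assigns an element $\mu(\gamma,x)\in\Delta$ to each $\gamma\in\Gamma$ and $x\in Y$. For $x\in\mathcal X$, an action $a$ with $P(Y|x,a)=1$, and $\gamma'\in\Gamma$, let
\[
u(x,a,\gamma')=(1-\beta)\delta_{j(x,a)}+\beta\sum_{x'}P(x'|x,a)\,\mu(\gamma',x'),
\]
where $\delta_j$ is the point mass at $j$. A lottery $p$ over such pairs $(a,\gamma')$ is \emph{admissible} at $x$ in the ex-ante problem if
\begin{equation}\label{eq:adm}
\sum_{a,\gamma'}p(a,\gamma')\big[(Gu(x,a,\gamma'))^i-\bar g^i(x,a)+3\eta\big]\ge0,\qquad i=1,\dots,I.
\end{equation}
In the ex-post problem we require \eqref{eq:adm} for each $a$ separately, summing over $\gamma'$ only. In either case the set
\[
B_x(\mu)=\Big\{\sum_{a,\gamma'}p(a,\gamma')u(x,a,\gamma'):\ p\text{ is admissible at }x\Big\}
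\]
is a polytope, possibly empty. We say that the table has \emph{defect} $\rho\in[0,1/\eta]$ if $Y\supseteq\mathcal X^*$ and
\begin{equation}\label{eq:good}
U_\gamma(\mu(\gamma,x))\ge\gamma\cdot v-c(\gamma)-\rho\qquad\text{for all }\gamma\in\Gamma,\ x\in\mathcal X^*,\ v\in K(x).
\end{equation}

\begin{proposition}\label{prop:step}
If the table $\mu$ has defect $\rho$, then for every $x\in\mathcal X^*$ the set $B_x(\mu)$ is nonempty and covers every $v\in K(x)$ with defect $\rho$.
\end{proposition}

The update $\mu'(\gamma,x)\in\arg\max\{U_\gamma(\nu):\nu\in B_x(\mu)\}$ therefore preserves the defect, however often it is repeated.

\subsection{The multiplier as a sufficient state}

A fixed point argument now yields the main result, which refers to the original problem.

\begin{theorem}\label{thm:main}
There are lotteries $p(\cdot|\gamma,x)$, with memory set $\Gamma$, that have the following properties for every initial state $x_0\in\mathcal X^*$.
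\begin{enumerate}
\item[(i)] The contract is $\eps$-feasible from every initial multiplier.
\item[(ii)] For every $v\in K(x_0)$, some initial lottery on $\Gamma$ yields a payoff vector of at least $v-\eps\one$. In particular, some initial multiplier gives the planner at least $V(x_0)-\eps$.
\item[(iii)] The payoff vector $W$ from the initial multiplier $\gamma$ satisfies $\gamma\cdot W\ge\gamma\cdot v-n\eps$ for all $v\in K(x_0)$.
\end{enumerate}
\end{theorem}

By (ii), one automaton approximates the whole Pareto frontier. By (iii), its memory state acts as a vector of welfare weights. Unlike the accumulated multipliers of \citet{mm}, these weights can fall as well as rise. The bound \eqref{eq:size} involves neither $\beta$ nor the transition probabilities nor the outside options, and $\mathcal X$ may be infinite.

If the constraints must hold exactly, the theorem can be applied to a tightened problem.

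\begin{corollary}\label{cor:exact}
Let $V^+(x_0)$ be the value when all outside options are raised by $\eps$, and suppose that this problem is feasible. Then a feasible finite-state contract with memory set $\Gamma$ gives the planner at least $V^+(x_0)-\eps$.

Suppose that lotteries are ex ante, that $P$ does not depend on the action, and that some contract from $x_0$ has slack $\delta\ge\eps$. Then the tightened problem is feasible and $V^+(x_0)\ge V(x_0)-\eps/\delta$.
\end{corollary}

\section{Policies}\label{sec:pol}

The proof of Theorem~\ref{thm:main} is not constructive. To compute a contract, we run backward induction for $T=\lceil1/(1-\beta)\rceil$ periods, starting from an outer bound on the payoff sets. We tighten this bound until the end of one run can be joined to the start of the next. The joint causes an error only once every $T$ periods, which discounting keeps under control.

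Let $\mathcal X$ be finite, and let the data and $\eps$ be rational with total length $L$. The algorithm works on the rounded problem, with $g_1,\dots,g_M$ chosen greedily.

\begin{algo}\label{algo}
Set $F(\gamma,x)=1$ for all $\gamma\in\Gamma_n$ and $x\in\mathcal X$.
\begin{enumerate}
\item Let $O_x=\{\nu\in\Delta:\gamma\cdot G\nu\le nF(\gamma,x)\text{ for all }\gamma\in\Gamma_n\}$ and $Y_0=\{x:O_x\ne\emptyset\}$. For $x\in Y_0$ and $\gamma\in\Gamma$, let $\mu_0(\gamma,x)$ maximize $\gamma\cdot G\nu$ over $O_x$.
\item For $\ell=1,\dots,T$, let $Y_\ell=\{x:B_x(\mu_{\ell-1})\neq\emptyset\}$. For $x\in Y_\ell$ and $\gamma\in\Gamma$, find an admissible lottery $p_\ell(\cdot|\gamma,x)$ whose point $\nu\in B_x(\mu_{\ell-1})$ maximizes $U_\gamma$ to within $1/(2\eta T)$. Let $\mu_\ell(\gamma,x)$ be a rounding of $\nu$ that changes $U_\gamma(\nu)$ by at most $1/(2\eta T)$ and each coordinate of $G\nu$ by at most $(1-\beta)\eta$.
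\item If there are $x\in Y_0$ and $\gamma\in\Gamma_n$ such that $x\notin Y_T$ or $\gamma\cdot G\mu_T(\gamma,x)<n(F(\gamma,x)-\eta)$, lower this $F(\gamma,x)$ by $\eta/2$ and return to Step 1.
\item For $x\in Y_0$ and $\gamma\in\Gamma$, find a lottery $q(\cdot|\gamma,x)$ on $\Gamma$ with
\[
\sum_{\gamma'}q(\gamma'|\gamma,x)\,G\mu_T(\gamma',x)\ge G\mu_0(\gamma,x)-2\eta\one.
\]
\end{enumerate}
The resulting contract has memory states $(\ell,\gamma)$ and starts with $\ell=T$. If $\ell\ge1$, it draws $(a,\gamma')$ from $p_\ell(\cdot|\gamma,x)$ and moves to $(\ell-1,\gamma')$. If $\ell=0$, it first draws $\gamma'$ from $q(\cdot|\gamma,x)$ and then acts as in $(T,\gamma')$.
\end{algo}

\begin{theorem}\label{thm:algo}
Algorithm~\ref{algo} can be carried out in time polynomial in $L$, $1/(1-\beta)$ and $|\Gamma|$, and hence in time
\[
(1-\beta)^{-O(1)}\,L^{O(\eps^{-2}\log L)}.
\]
It ends with $Y_T\supseteq\mathcal X^*$. Its contract is $\eps$-feasible from every $x_0\in Y_T$ and every initial multiplier, and it satisfies part (ii) of Theorem~\ref{thm:main}.
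\end{theorem}

The second bound in \eqref{eq:size} matters when the action set is a grid of allocations, so that $L$ is already exponential in $I$. The running time is then polynomial in $L$ and $1/(1-\beta)$ for each fixed $\eps$.

\section{Lower bounds}\label{sec:lower}

Both results in this section hold for either notion of feasibility. The problems we construct have i.i.d.\ shocks and a physical state with a deterministic law of motion, as allowed in \citet{skz}.

\subsection{Memory}

\begin{theorem}\label{thm:memory}
There are constants $c_0,C_0>0$ such that, for all $\eps\in(0,c_0)$ and all integers $r\ge1$ and $q\ge C_0$, there is a finite problem with $I\le rq/\eps^2$ and $M\le2^rrq/\eps^4$ that has a feasible deterministic contract, but in which every $\eps$-feasible finite-state contract has at least $q^{c_0r/\eps^2}$ memory states.
\end{theorem}

If $r/\eps^2\le q\le2^r$, then $I\le q^2$ and $M\le2^{4r}$. The contract then needs $\Omega(\eps^{-2}\log M\log I)$ bits, which matches Theorem~\ref{thm:main} in all three parameters. With $r$ and $q$ fixed, the problem has size polynomial in $1/\eps$. Exact feasibility can therefore require a number of memory states that is exponential in a power of the size of the problem.

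\subsection{Time}

The Exponential Time Hypothesis (ETH) states that 3SAT on $\bar n$ variables cannot be solved in time $2^{o(\bar n)}$. For constants $d$ and $\alpha>0$, consider the following \emph{gap problem}. The input is a 3SAT formula on $\bar n$ variables, each occurring in at most $d$ clauses. The task is to decide whether it is satisfiable or every assignment violates at least $\alpha\bar n$ clauses.

Gap-ETH \citep{dinur16,mr} implies that, for some $d$ and $\alpha$, the gap problem cannot be solved in time $2^{o(\bar n)}$. ETH implies that, for some $d$ and $\alpha$, it cannot be solved in time $2^{O(\bar n^{1-\kappa})}$ for any $\kappa>0$ \citep{ipz,dinur07}. In both cases the bound on occurrences comes from the linear-size reduction of \citet{py}.

\begin{theorem}\label{thm:time}
Consider finite problems with $1/(1-\beta)=O(\log L)$ in which a contract with slack $1/4$ exists from every state. Given a number $\bar V$, the task is to distinguish the following cases:
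\begin{enumerate}
\item[(a)] some feasible deterministic contract gives the planner $\bar V$;
\item[(b)] every $\eps$-feasible contract gives the planner less than $\bar V-\eps$.
\end{enumerate}
Under Gap-ETH there is an $\eps>0$ for which this cannot be done in time $L^{o(\log L)}$. Under ETH there is an $\eps>0$ for which it cannot be done in time $L^{(\log L)^{1-\kappa}}$ for any $\kappa>0$.
\end{theorem}

Algorithm~\ref{algo} distinguishes the two cases in time $L^{O(\log L)}$, since the payoff of its contract solves a linear system. Under Gap-ETH its exponent is therefore optimal up to a constant factor.

\section{Conclusion}

With lotteries and a small tolerance, the complexity of a recursive contract is governed by the logarithm of the number of one-period payoff vectors. The number of agents enters the memory only through the length of their names, and the discount factor does not enter at all. Randomized integer multipliers attain the optimal bound.

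We have not treated Euler-equation constraints, or the incentive constraints that arise from hidden actions or private information. It also remains open whether a polynomial-time approximation scheme exists when the planner does not control the state, since the proof of Theorem~\ref{thm:time} uses a controlled state.

\appendix
\section{Proofs}\label{app}

We repeatedly use the following consequence of \eqref{eq:n}:
\begin{equation}\label{eq:budget}
(1+\log M)/\eta\le\eta n/2.
\end{equation}
In the first three proofs we write $R$ for $R_{\mathcal C}$.

\subsubsection*{Proof of Lemma~\ref{lem:round}}

Let $\mu,\nu\in\Delta$ and $s\in(0,1)$, and put $\pi=s\mu+(1-s)\nu$. By Pinsker's inequality,
\[
H(\pi)-sH(\mu)-(1-s)H(\nu)=s\,\mathrm{KL}(\mu\|\pi)+(1-s)\,\mathrm{KL}(\nu\|\pi)\ge\tfrac12s(1-s)|\mu-\nu|^2.
\]
Take $\nu=\mu_\theta$, a maximizer of $U_\theta$ on $\mathcal C$, and use $U_\theta(\pi)\le R(\theta)$. Dividing by $s$ and letting $s\to0$ gives
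\[
U_\theta(\mu)\le R(\theta)-|\mu-\mu_\theta|^2/(2\eta)\qquad\text{for all }\mu\in\mathcal C.
\]
Payoffs lie in $[0,1]$, so each coordinate of $G\mu-G\mu_\theta$ is at most $|\mu-\mu_\theta|/2$ in absolute value. Hence, for all $\theta,\xi\in\R^{I+1}$,
\begin{equation}\label{eq:smooth}
R(\theta+\xi)-R(\theta)-\xi\cdot G\mu_\theta\le\max_{z\ge0}\Big\{\frac{|\xi|z}{2}-\frac{z^2}{2\eta}\Big\}=\frac{\eta|\xi|^2}{8}.
\end{equation}

Let $\xi_1,\dots,\xi_m$ be the summands of $\tilde\lambda$, and put $\theta_j=\theta+\xi_1+\dots+\xi_j+(m-j)\lambda/m$. The increment $\theta_j-\theta_{j-1}=\xi_j-\lambda/m$ has mean zero and is independent of $\theta_{j-1}$. With $s=|\lambda|/m\le1$,
\[
\E|\xi_j-\lambda/m|^2\le s(1+s)^2+(1-s)s^2=s+3s^2\le4s.
\]
So \eqref{eq:smooth} gives $\E R(\theta_j)\le\E R(\theta_{j-1})+\eta s/2$. Summing over $j$ proves the lemma. \qed

\subsubsection*{Proof of Lemma~\ref{lem:dom}}

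Let $\lambda\ge0$ with $|\lambda|=n$. Apply Lemma~\ref{lem:round} with $\theta=0$ and $m=n$, so that $\tilde\lambda\in\Gamma_n$ and $\E\tilde\lambda=\lambda$. This gives $R(\lambda)\ge\lambda\cdot v-1/\eta-\eta n/2$. By \eqref{eq:budget},
\[
\max_{\mu\in\mathcal C}\lambda\cdot G\mu\ge R(\lambda)-(\log M)/\eta\ge\lambda\cdot v-\eta n=\lambda\cdot(v-\eta\one).
\]
This holds for all such $\lambda$, and the minimax theorem yields the claim. \qed

\subsubsection*{Proof of Theorem~\ref{thm:key}}

Since $c=0$ on $\Gamma_n$ and $\rho\le1/\eta$, Lemma~\ref{lem:dom} provides $\mu^0\in\mathcal C$ with $G\mu^0\ge v-\eta\one$. The set in the theorem is therefore nonempty. Fix $\gamma\in\Gamma$. We claim that
\begin{equation}\label{eq:claim}
R(\gamma+\lambda)\ge(\gamma+\lambda)\cdot v-c(\gamma)-\rho-3\eta|\lambda|\qquad\text{for all }\lambda\in\R_+^{I+1}.
\end{equation}
For $\lambda=0$ this is the hypothesis. For $\lambda\neq0$ we distinguish two cases, and use in both that $c(\gamma+\xi)\le c(\gamma)+2\eta|\xi|$ for $\xi\ge0$.

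Suppose that $|\gamma+\lambda|\le2n$. Apply Lemma~\ref{lem:round} with $m=2n-|\gamma|$. Then $\gamma+\tilde\lambda\in\Gamma$, $\E\tilde\lambda=\lambda$ and $\E|\tilde\lambda|=|\lambda|$. Hence
\[
R(\gamma+\lambda)\ge\E R(\gamma+\tilde\lambda)-\eta|\lambda|/2\ge(\gamma+\lambda)\cdot v-c(\gamma)-2\eta|\lambda|-\rho-\eta|\lambda|/2.
\]

Suppose that $|\gamma+\lambda|>2n$. Then $\eta|\gamma+\lambda|\le c(\gamma+\lambda)$. Since $H\ge0$,
\[
R(\gamma+\lambda)\ge(\gamma+\lambda)\cdot G\mu^0\ge(\gamma+\lambda)\cdot v-\eta|\gamma+\lambda|\ge(\gamma+\lambda)\cdot v-c(\gamma)-2\eta|\lambda|.
\]
This proves \eqref{eq:claim}.

The function $U_\gamma(\mu)+\lambda\cdot(G\mu-v+3\eta\one)$ is continuous, concave in $\mu$ and affine in $\lambda$, and $\mathcal C$ is compact and convex. By Sion's minimax theorem,
\[
\max\{U_\gamma(\mu):\mu\in\mathcal C,\ G\mu\ge v-3\eta\one\}=\inf_{\lambda\ge0}\big\{R(\gamma+\lambda)-\lambda\cdot v+3\eta|\lambda|\big\}.
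\]
By \eqref{eq:claim}, the right-hand side is at least $\gamma\cdot v-c(\gamma)-\rho$. \qed

\subsubsection*{Proof of Proposition~\ref{prop:step}}

Take a feasible contract from $x$ with payoff vector $v$ and first-period lottery $\psi$. Let $\psi(a)>0$. If $P(x'|x,a)>0$, the continuation after $(x,a,x')$ is feasible. So $x'\in\mathcal X^*$, and the continuation has a payoff vector $v_{a,x'}\in K(x')$. Put
\[
v_a=(1-\beta)g(x,a)+\beta\sum_{x'}P(x'|x,a)\,v_{a,x'},
\]
so that $v=\sum_a\psi(a)v_a$. By the concavity of $H$ and \eqref{eq:good}, every $\gamma'\in\Gamma$ satisfies
\begin{align*}
U_{\gamma'}(u(x,a,\gamma'))&\ge(1-\beta)\gamma'\cdot g(x,a)+\beta\sum_{x'}P(x'|x,a)\,U_{\gamma'}(\mu(\gamma',x'))\\
&\ge\gamma'\cdot v_a-c(\gamma')-\rho.
\end{align*}
Thus the convex hull of $\{u(x,a,\gamma'):\gamma'\in\Gamma\}$ covers $v_a$ with defect $\rho$.

Fix $\gamma\in\Gamma$. Theorem~\ref{thm:key} provides a lottery $p_a$ on $\Gamma$ such that $\nu_a=\sum_{\gamma'}p_a(\gamma')u(x,a,\gamma')$ satisfies
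\[
G\nu_a\ge v_a-3\eta\one,\qquad U_\gamma(\nu_a)\ge\gamma\cdot v_a-c(\gamma)-\rho.
\]
Let $p(a,\gamma')=\psi(a)p_a(\gamma')$. Ex-ante feasibility gives $\sum_a\psi(a)(v_a^i-\bar g^i(x,a))\ge0$, and ex-post feasibility gives $v_a^i\ge\bar g^i(x,a)$ whenever $\psi(a)>0$. In either case $p$ is admissible. Hence $\nu=\sum_a\psi(a)\nu_a$ lies in $B_x(\mu)$, and by concavity $U_\gamma(\nu)\ge\gamma\cdot v-c(\gamma)-\rho$. \qed

\subsubsection*{Proof of Theorem~\ref{thm:main}}

We work in the rounded problem until the last step. Let $\mathcal T$ be the set of tables on $\mathcal X^*$ with defect $0$. Since $U_\gamma$ is concave and continuous, $\mathcal T$ is a convex closed subset of the compact metrizable space $\Delta^{\Gamma\times\mathcal X^*}$. It is nonempty: every $v\in K(x)$ is a convex combination of $g_1,\dots,g_M$, so we can take $\mu(\gamma,x)=\delta_j$ with $j$ maximizing $\gamma\cdot g_j$. Define
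\[
\Phi(\mu)=\{\mu'\in\mathcal T:\mu'(\gamma,x)\in B_x(\mu)\text{ for all }\gamma\in\Gamma,\ x\in\mathcal X^*\}.
\]
This set is convex, and it is nonempty by Proposition~\ref{prop:step}.

The graph of $\Phi$ is closed. Indeed, let $\mu_k\to\mu$ and $\mu_k'\to\mu'$ with $\mu_k'\in\Phi(\mu_k)$, and fix $(\gamma,x)$. The admissible lotteries that represent $\mu_k'(\gamma,x)$ have a convergent subsequence. Both the representation and \eqref{eq:adm} pass to the limit. By the Kakutani--Fan--Glicksberg theorem, there is a table $\mu\in\Phi(\mu)$.

Let $p(\cdot|\gamma,x)$ be an admissible lottery that represents $\mu(\gamma,x)$, and put $\phi(\gamma,x)=G\mu(\gamma,x)$. The state never leaves $\mathcal X^*$, and
\[
\phi(\gamma,x)=\sum_{a,\gamma'}p(a,\gamma'|\gamma,x)\Big[(1-\beta)g(x,a)+\beta\sum_{x'}P(x'|x,a)\phi(\gamma',x')\Big].
\]
As $\phi$ is bounded, it is the continuation payoff of the contract. Admissibility then says that the contract is $3\eta$-feasible.

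Let $v\in K(x_0)$. By \eqref{eq:good} and Lemma~\ref{lem:dom}, applied to the convex hull of $\{\mu(\gamma,x_0):\gamma\in\Gamma\}$, some initial lottery yields at least $v-\eta\one$. By \eqref{eq:good} and \eqref{eq:budget},
\[
\gamma\cdot\phi(\gamma,x_0)\ge\gamma\cdot v-c(\gamma)-(\log M)/\eta\ge\gamma\cdot v-5\eta n/2.
\]
Finally we return to the original problem by (R). This adds $2\eta$ to the errors in (i) and (ii), and at most $2\eta|\gamma|\le4\eta n$ to the error in (iii). Since $\eps=10\eta$, all three claims follow. \qed

\subsubsection*{Proof of Corollary~\ref{cor:exact}}

The first claim is Theorem~\ref{thm:main} for the tightened problem, which has the same set $\Gamma$.

For the second, take any feasible contract and a contract with slack $\delta$. The state is exogenous, so we can simulate both along the realized path of states, with independent lotteries. In each period, carry out the action of the second contract with probability $\xi=\eps/\delta$, and that of the first otherwise.

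Condition on the states up to date $t$ and on all simulated actions and coin tosses before $t$. The left-hand side of \eqref{eq:feas} is then the average, with weights $1-\xi$ and $\xi$, of its values under the two contracts. It is therefore at least $\xi\delta=\eps$, and this remains true conditional on the actual history alone. The planner loses at most $\xi$ relative to the first contract. \qed

\subsubsection*{Proof of Theorem~\ref{thm:algo}}

We work in the rounded problem and use (R) at the end of Step 3 below.

\textbf{Step 1. The outer bound stays valid.} We show that, throughout the algorithm,
\begin{equation}\label{eq:outer}
\gamma\cdot v\le nF(\gamma,x)\qquad\text{for all }\gamma\in\Gamma_n,\ x\in\mathcal X^*,\ v\in K(x).
\end{equation}
This is true initially. Suppose it holds at the start of a round. Each $v\in K(x)$ equals $G\nu$ for some $\nu\in\Delta$, and $\nu\in O_x$ by \eqref{eq:outer}. So $\mu_0$ has defect $0$. By Proposition~\ref{prop:step} and the two tolerances in the algorithm, $\mu_\ell$ has defect $\ell/(\eta T)$. In particular $Y_T\supseteq\mathcal X^*$, and $\mu_T$ has defect $1/\eta$. By \eqref{eq:budget}, for $\gamma\in\Gamma_n$ and $v\in K(x)$,
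\[
\gamma\cdot v\le U_\gamma(\mu_T(\gamma,x))+1/\eta\le\gamma\cdot G\mu_T(\gamma,x)+\eta n/2.
\]
If $F(\gamma,x)$ is lowered and $x\in\mathcal X^*$, the right-hand side is less than $n(F(\gamma,x)-\eta/2)$, evaluated at the old value of $F$. Thus \eqref{eq:outer} is preserved.

\textbf{Step 2. Termination.} If $F(\gamma,x)<0$, then $x\notin Y_0$. Each entry of $F$ is therefore lowered at most $1+2/\eta$ times, and there are at most $1+|\mathcal X||\Gamma|(1+2/\eta)$ rounds.

In the last round $Y_0\subseteq Y_T$. Fix $x\in Y_0$ and $\gamma\in\Gamma$, and put $v=G\mu_0(\gamma,x)-\eta\one$. Since $\mu_0(\gamma,x)\in O_x$, every $\gamma'\in\Gamma_n$ satisfies
\[
U_{\gamma'}(\mu_T(\gamma',x))\ge\gamma'\cdot G\mu_T(\gamma',x)\ge n(F(\gamma',x)-\eta)\ge\gamma'\cdot v.
\]
Lemma~\ref{lem:dom} shows that the lottery $q(\cdot|\gamma,x)$ exists.

\textbf{Step 3. The contract.} In memory state $(\ell,\gamma)$ the state always lies in $Y_\ell$, so the contract is well defined. For $m=(\ell,\gamma)$, put $\phi(m,x)=G\mu_\ell(\gamma,x)$. By construction,
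\[
\phi(m,x)\le\E\big[(1-\beta)g(x,a)+\beta\phi(m',x')\,\big|\,m,x\big]+\big((1-\beta)\eta+2\eta\,1_{\{\ell=0\}}\big)\one.
\]
The value $\ell=0$ occurs once every $T$ periods, and $\beta^T\le1/e$. Iterating the inequality shows that the true continuation payoff $W$ satisfies
\[
W(m,x)\ge\phi(m,x)-\Big(\eta+\frac{2\eta}{1-\beta^T}\Big)\one\ge\phi(m,x)-5\eta\one.
\]
Every lottery used is admissible for the table that it leads to. For $\ell=0$ this holds because admissibility is preserved by mixing. Replacing $\phi$ by $W$ in \eqref{eq:adm} shows that the contract is $8\eta$-feasible.

Since $\mu_T$ has defect $1/\eta$, Lemma~\ref{lem:dom} gives, for each $v\in K(x_0)$, an initial lottery under which the mean of $\phi$ is at least $v-\eta\one$. The true payoff is then at least $v-6\eta\one$. By (R), the errors in the original problem are at most $10\eta$ and $8\eta$.

\textbf{Step 4. Running time.} All steps are linear programs, except for the maximization of $U_\gamma$. There we replace $-z\log z$ on $[0,1]$ by a concave piecewise linear function with rational data and uniform error at most $1/(4MT)$. This needs a number of pieces polynomial in $M$ and $T$. It turns the maximization into a linear program in $p$ and loses at most $1/(2\eta T)$.

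For the rounding, a common denominator polynomial in $M$, $n$ and $T$ suffices. The entries of the tables therefore have polynomial length, which does not grow from one period to the next. Since $1/\eta\le n\le|\Gamma|$, the total time is polynomial in $L$, $T$ and $|\Gamma|$. The last bound follows from \eqref{eq:size} and $I,M\le L$. \qed

\subsubsection*{Proof of Theorem~\ref{thm:memory}}

Let $b$ be the largest odd integer such that $\delta:=(72b)^{-1/2}\ge4\eps$. For small $\eps$ it lies between $1/(2400\eps^2)$ and $1/(1152\eps^2)$. Put $k=rb$, $I=kq$ and $J=16bI$. The agents are the pairs $(t,i)$ with $0\le t<k$ and $0\le i<q$. Divide the dates $0,\dots,k-1$ into $r$ groups of size $b$, and let $\ell(t)$ be the group of $t$.

\textbf{Step 1. Preferences.} Agent $(t,i)$ has a sign $y_{t,i}(j)\in\{\pm1\}$ for each $j\in\{1,\dots,J\}$. A \emph{rule} is a map $f:\{1,\dots,J\}\to\{\pm1\}^r$, and its advantage for the agent is
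\[
\adv_f(t,i)=\frac1J\sum_{j}f_{\ell(t)}(j)\,y_{t,i}(j).
\]
We claim that the signs can be chosen with two properties.
\begin{enumerate}
\item[(P1)] For every sequence $(i_0,\dots,i_{k-1})$, some rule has $\adv_f(t,i_t)\ge3\delta$ for all $t$.
\item[(P2)] For every rule $f$ and every set $E$ of agents, $\sum_{(t,i)\in E}\adv_f(t,i)\le2\sqrt{r|E|}$.
\end{enumerate}
Draw all signs independently and uniformly. For (P1), let $f_\ell(j)$ be the majority of the signs $y_{t,i_t}(j)$ with $\ell(t)=\ell$. Then $\adv_f(t,i_t)$ is an average of $J$ independent $\pm1$ variables with mean
\[
2^{-(b-1)}\binom{b-1}{(b-1)/2}\ge(2b)^{-1/2}=6\delta.
\]
By Hoeffding's inequality it is below $3\delta$ with probability at most $e^{-9\delta^2J/2}=e^{-kq}$. So (P1) fails with probability at most $kq^ke^{-kq}<1/4$ when $q\ge4$.

For fixed $f$ and $E$, the sum in (P2) is $1/J$ times a sum of $J|E|$ independent uniform signs. It exceeds $2\sqrt{r|E|}$ with probability at most $e^{-2rJ}$. So (P2) fails with probability at most $2^{rJ+I}e^{-2rJ}<1/4$. Fix signs with both properties. By averaging, (P2) also holds for randomized rules.

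\textbf{Step 2. The problem.} Shocks $s_t$ are i.i.d.\ and uniform on $\{1,\dots,J\}$. Put $i_t=s_t\bmod q$, which is uniform because $q$ divides $J$. Up to date $k$ the physical state records the date, and before date $k$ there is only one action. At date $k$ the planner chooses $a\in\{\pm1\}^r$, and the physical state becomes $(s_k,a)$ forever. From date $k+1$ on, agent $(t,i)$ receives $(1+a_{\ell(t)}y_{t,i}(s_k))/2$. All other payoffs are zero, so $M\le J2^r+1$. The stated bounds on $I$ and $M$ follow.

Let $\beta=1-1/(2k+2)$, so that $\beta^{k+1}\ge1/2$. At date $t<k$, agent $(t,i_t)$ has outside option $\beta^{k+1-t}(1+3\delta)/2$. All other outside options are zero. By (P1), a feasible deterministic contract exists.

\textbf{Step 3. Counting memory states.} Take an $\eps$-feasible contract with memory set $\mathcal M$. Each $m\in\mathcal M$ determines a randomized rule at date $k$, whose advantage we denote by $\adv_m$. The shock $s_k$ is independent of $(m_k,i_0,\dots,i_{k-1})$. Taking expectations in \eqref{eq:feas} therefore gives
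\[
\E\,\adv_{m_k}(t,i_t)\ge3\delta-4\eps\ge2\delta\qquad\text{for all }t<k.
\]
Let $E_m=\{(t,i):\adv_m(t,i)>\delta\}$, and let $Z_m$ be the number of dates $t$ with $(t,i_t)\in E_m$. By (P2),
\[
|E_m|\le4r/\delta^2=288k,\qquad\sum_t\adv_m(t,i_t)\le\delta k+2\sqrt{rZ_m}.
\]
Jensen's inequality now gives $\E Z_{m_k}\ge\delta^2k^2/(4r)=k/288$. Since $Z_{m_k}\le k$, the event $Z_{m_k}\ge z:=\lceil k/576\rceil$ has probability at least $1/576$.

For a fixed $m$, $Z_m$ is a sum of independent indicators with mean $|E_m|/q\le288k/q$. Hence, for $q\ge C_0:=(288\cdot576\,e)^2$,
\[
\Pr(Z_m\ge z)\le\frac{(288k/q)^z}{z!}\le\Big(\frac{288\cdot576\,e}{q}\Big)^z\le q^{-k/1152}.
\]
A union bound over $m$ gives $|\mathcal M|\ge q^{k/1152}/576$. As $k\ge r/(2400\eps^2)$, the theorem follows for small enough $c_0$. \qed

\subsubsection*{Proof of Theorem~\ref{thm:time}}

Take an instance of the gap problem, and let $b=\lceil\sqrt{\bar n}\rceil$. Divide the variables into blocks $0,\dots,b-1$ of size at most $b$. A clause meets at most three blocks, and a block meets at most $db$ clauses. We can therefore color the clauses greedily with $J=3db$ colors so that clauses of the same color meet disjoint sets of blocks. Each color class has at most $b$ clauses. These have no variables in common and can be satisfied together.

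\textbf{Step 1. The problem.} There is an agent $(t,y)$ for each block $t$ and each assignment $y$ to that block. Shocks are i.i.d.\ and uniform on the colors. Let $\beta=1-1/(2b+2)$ and $\bar V=\beta^{b+1}\ge1/2$.

At date $t<b$ the planner chooses an assignment $y_t$ to block $t$, and the next physical state is $(t,y_t)$. In that state, agent $(t,y_t)$ has outside option $\beta^{b-t}/2$. All other outside options are $-1$.

At date $b$, having seen $s_b$, the planner either \emph{exits} or chooses an assignment $a$ to the variables of color class $s_b$ that satisfies all its clauses. The physical state records this choice and $s_b$ forever. Payoffs are zero up to date $b$ and constant afterwards. After an exit, the planner receives $0$ and every agent receives $1$. Otherwise the planner receives $1$, and agent $(t,y)$ receives $1/2$ if $y$ and $a$ agree on their common variables, and $0$ if they do not.

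Exiting gives slack $1/4$ from every state. The problem can be written down in time $2^{O(b)}$ and has length $L=2^{\Theta(b)}$, so $1/(1-\beta)=O(\log L)$.

\textbf{Step 2. Satisfiable formulas.} Following a satisfying assignment at all dates is a feasible deterministic contract. It gives the planner $\bar V$, so (a) holds.

\textbf{Step 3. Far from satisfiable formulas.} Fix a rational $\eps$ with $0<\eps\le\alpha/(100d)$. Take an $\eps$-feasible contract, and let $\pi$ be its probability of exit. Let $D_t$ be the event that there is no exit and that $a$ disagrees with $y_t$. The final one-period payoff of agent $(t,y_t)$ has mean $(1+\pi-\Pr(D_t))/2$. Taking expectations in \eqref{eq:feas} at date $t+1$, and using $\beta^{b-t}\ge1/2$, we obtain
\[
\Pr(D_t)\le\pi+4\eps.
\]

The assignment $(y_0,\dots,y_{b-1})$ is independent of $s_b$ and violates at least $\alpha\bar n$ clauses. The number of violated clauses of color $s_b$ thus has mean at least $\alpha\bar n/J$, and it never exceeds $b$. Unless the planner exits, each of these clauses contains a variable on which $a$ disagrees with the assignment. These variables lie in different blocks. Hence
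\[
b(\pi+4\eps)\ge\sum_t\Pr(D_t)\ge\alpha\bar n/J-b\pi.
\]
Since $b^2\le4\bar n$, this gives $2\pi+4\eps\ge\alpha/(12d)$, and so $\pi>2\eps$. The planner receives $\bar V(1-\pi)<\bar V-\eps$, so (b) holds.

Finally, $\log L=O(\sqrt{\bar n})$. An algorithm with running time $L^{o(\log L)}$ would solve the gap problem in time $2^{o(\bar n)}$. One with running time $L^{(\log L)^{1-\kappa}}$, for $0<\kappa<1$, would solve it in time $2^{O(\bar n^{1-\kappa/2})}$. These contradict Gap-ETH and ETH, respectively. \qed

\end{document}
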